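\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{Solidarity and two-sidedness\\ are the only routes to stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A sharing rule divides the endowment of a coalition according to the types of its members. We characterize the rules that guarantee a core stable partition in every population. The permissible coalitions are arbitrary, and no continuity, monotonicity or symmetry is assumed. A rule gives this guarantee if and only if its sharing problems can be ranked in tiers so that solidarity holds between tiers and each tier is a two-sided market. For these rules, a stable partition can be found in polynomial time. For every other rule, deciding whether one exists is NP-complete.
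\end{abstract}

\section{Introduction}

The word \emph{solidarity} comes from Roman law, where debtors bound \emph{in solidum} each answered for the whole debt. In economic design it has come to mean that the members of a group gain together and lose together.

This principle is one of two classical explanations of why agents can be partitioned into coalitions that no group wishes to leave. If everybody ranks coalitions in the same way, the best coalition forms, then the best one among the remaining agents, and so on (Farrell and Scotchmer, 1988; Banerjee, Konishi and S\"onmez, 2001). The other explanation is two-sidedness. In a marriage market, a stable matching exists however sharply interests conflict (Gale and Shapley, 1962). Without either feature, as with roommates or three-sided markets (Alkan, 1988), stability may fail. Is there a third explanation?

We study this question when preferences come from a sharing rule. Each agent has a type, such as a claim, a utility function or a side of the market. The rule divides the endowment of a coalition according to the types of its members, and each agent prefers the coalitions that pay her more. We call the rule \emph{stable} if a stable partition exists for every finite population and every assignment of admissible endowments.

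Our main result is that there is no third explanation. A rule is stable if and only if it satisfies \emph{tiered solidarity}. This axiom asks that sharing problems be ranked in tiers, with higher tiers paying every type at least as much as lower ones. Interests may conflict inside a tier, but there the types must split into proposers and receivers. Several proposers may share a coalition only at their lowest payoffs in the tier, and several receivers only at their highest.

The same axiom marks the computational boundary. For stable rules, a deferred acceptance procedure finds a stable partition in polynomial time. For each unstable rule, the existence problem is NP-complete. We also characterize the rules that guarantee stability in economies without indifferences: they are those without rings of odd length.

Our starting point is Alcalde-Unzu, Gallo, Inarra and Moreno-Ternero (2024). They prove that solidarity suffices for stability when all coalitions are feasible, and show by example that it is not necessary. They ask about rules that allow rings but keep the core non-empty, about individual endowments, and about computation. We address all three for populations in which types may repeat. Earlier, Gallo and Inarra (2018) had stated a converse for rationing rules, which they withdrew in 2024. We recover it for anonymous rules with positive awards.

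The closest characterization is due to Pycia (2012). Among strictly monotone and non-satiable rules, he identifies the stable ones with Nash bargaining. His conditions on the family of coalitions exclude the marriage market. We need neither kind of restriction, and we obtain Nash bargaining and the marriage market as the two cases of one corollary. On the other hand, his theorem holds for a fixed population, whereas our proof of necessity uses several agents of each type.

Another line of work asks which families of coalitions guarantee stability for \emph{all} preferences (Kaneko and Wooders, 1982; Boros, Gurvich and Vasin, 1997; Demange, 2004; Huang, 2022). For pairs, the answer is the bipartite graphs (Abeledo and Isaak, 1991). Our theorem treats restrictions on coalitions and restrictions on payoffs jointly.

Section 2 sets out the model. Section 3 states the results, Section 4 applies them, and Section 5 concludes. The Appendix proves the results of Section 3.

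\section{Preliminaries}

\subsection{Sharing problems}

Let $\Theta$ be a set of \textbf{types}, finite or infinite. A \textbf{profile} is a list $t=(t_1,\dots,t_k)$ of $k\ge2$ types, possibly with repetitions. A \textbf{sharing problem} is a pair $p=(t,E)$ with $E\in\R_+$. Let $\PP$ be an arbitrary set of problems, which we call \textbf{admissible}. The choice of $\PP$ determines which kinds of coalitions may form and which endowments they may have.

A \textbf{rule} $F$ assigns to each $(t,E)\in\PP$ a vector $F(t,E)\in\R^k_+$ whose coordinates add up to $E$. A \textbf{position} of $p$ is a pair $s=(p,j)$ with $1\le j\le k$. It has type $\tau(s)=t_j$ and payoff $x(s)=F_j(p)$. A problem is \textbf{positive} if all its payoffs are positive.

Let $T$ be a set of problems. A position of a problem in $T$ is \textbf{high} in $T$ if some position of the same type is paid less in $T$. It is \textbf{low} in $T$ if some position of the same type is paid more in $T$. A position may be both, or neither.

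The set $T$ is \textbf{two-sided} if the types can be divided into \textbf{proposers} and \textbf{receivers} so that every problem in $T$ satisfies the following conditions.
\begin{itemize}
\item[(P)] If it has two or more proposer positions, none of them is high in $T$.
\item[(R)] If it has two or more receiver positions, none of them is low in $T$.
\end{itemize}

\textbf{Tiered solidarity}: The positive admissible problems can be partitioned into a linearly ordered family of two-sided sets, called tiers, such that:
\begin{itemize}
\item[(S)] If positions $s$ and $s'$ have the same type and the problem of $s$ lies in a lower tier than that of $s'$, then $x(s)\le x(s')$.
\end{itemize}

Condition (S) is a solidarity requirement: a move from one tier to another affects all types in the same direction. The division into proposers and receivers may differ across tiers.

There are two extreme cases. If a set of problems pays each type at most one amount, it is two-sided under any division. Equal sharing has one such tier for each per capita amount. At the other extreme, if every profile consists of a man and a woman, then under any rule all positive problems form a single tier.

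\subsection{Coalition formation problems}

An \textbf{economy} for $F$ consists of:
\begin{itemize}
\item a finite set $N$ of agents, each with a type and a stand-alone payoff $r_i\ge0$;
\item a family $\K$ of subsets of $N$, each with at least two members;
\item for each $C\in\K$, an admissible problem and a type-preserving bijection between $C$ and its positions.
\end{itemize}
Agent $i\in C$ gets the payoff of her position, written $x_i(C)$, and $x_i(\{i\})=r_i$. If the rule treats equals equally, the bijection is immaterial.

A \textbf{partition} divides $N$ into members of $\K$ and singletons.\footnote{Allowing the other coalitions to form with zero endowment changes nothing. Such a coalition never blocks, and in a stable partition it can be split into singletons without altering any payoff.} A member of $\K$ or a singleton \textbf{blocks} the partition if it pays each of its members strictly more. The \textbf{core} is the set of \textbf{stable}, that is, unblocked, partitions. The rule $F$ is \textbf{stable} if every economy for $F$ has a non-empty core. An economy is \textbf{strict} if no agent gets the same payoff in two of her coalitions, her singleton included.

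A \textbf{step} is an ordered pair $(s,s')$ of positions of positive problems with $\tau(s)=\tau(s')$ and $x(s)<x(s')$. A \textbf{ring} of length $m\ge1$ is a cyclic list $(a_k,b_k)_{k\in\mathbb Z_m}$ such that, for each $k$,
\begin{itemize}
\item $a_k$ and $b_k$ are distinct positions of one positive problem $p_k$, and
\item $(b_k,a_{k+1})$ is a step.
\end{itemize}
Problems may repeat along a ring. Unlike Alcalde-Unzu et al.\ (2024), we impose nothing on the other members of consecutive coalitions.

\section{Benchmark analysis}

Our main result places no restriction on $\Theta$, $\PP$ or $F$.

\begin{theorem}\label{main}
A rule is stable if and only if it satisfies tiered solidarity.
\end{theorem}

Every hedonic game can be viewed as an economy in which each agent is her own type. Theorem \ref{main} therefore gives a sufficient condition for a hedonic game to have a non-empty core. It is the weakest sufficient condition that is preserved when agents are replicated and coalitions are removed.

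The proof of sufficiency also shows that agents can reach stability on their own. In a \emph{blocking move}, a blocking coalition forms and the agents whom its members abandon become singletons.

\begin{corollary}\label{path}
In a strict economy for a stable rule, a finite sequence of blocking moves leads from any partition to a stable one.
\end{corollary}

Such paths were known for marriage markets (Roth and Vande Vate, 1990) and for common rankings, pairwise aligned bargaining rules and parametric rules (Bonifacio, Inarra and Neme, 2020).

For the next result, an economy is presented by listing $\K$ and each agent's ranking of her coalitions.

\begin{theorem}\label{dich}
If $F$ is stable, a stable partition of any economy for $F$ can be found in polynomial time. If $F$ is not stable, it is NP-complete to decide whether an economy for $F$ has a non-empty core. For a rule given by a finite table, one can decide in polynomial time which case holds.
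\end{theorem}

Hardness is known for many particular classes of preferences (Ronn, 1990; Ballester, 2004; Peters and Elkind, 2015). Theorem \ref{dich} is a dichotomy over all rules, in the spirit of Schaefer (1978): a single economy with an empty core makes the problem hard. The reduction uses indifferences. Unless P${}={}$NP this cannot be avoided, since strict roommate problems are tractable (Irving, 1985).

Indifferences arise naturally here, because an agent may be paid the same in two coalitions. If they are excluded, only parity matters.

\begin{theorem}\label{strict}
Every strict economy for $F$ has a non-empty core if and only if $F$ has no ring of odd length.
\end{theorem}

For pairs, the role of odd rings was discovered by Tan (1991) and Chung (2000). Theorem \ref{strict} covers coalitions of any size.

The first example gives stable rules that have rings and are not marriage markets.

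\begin{example}\label{ex1}
Each type is a firm or a worker. Each worker type has a wage floor and each firm type has a profit ceiling, and all payoffs respect them. A worker who has a co-worker gets exactly her floor. A firm that has a partner firm gets exactly its ceiling. The rule is otherwise arbitrary. With workers as proposers, the positive problems form one tier, so the rule is stable.

In the following instance, $f_1,f_2$ are firm types, $w_1,w_2,w_3$ are worker types, and all floors equal $1$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Problem & $p_1$ & $p_2$ & $p_3$ & $p_4$\\ \hline
Profile & $(f_1,w_1,w_3)$ & $(f_2,w_1)$ & $(f_2,w_2)$ & $(f_1,w_2)$\\ \hline
Payoffs & $(3,1,1)$ & $(1,2)$ & $(2,1)$ & $(2,2)$\\ \hline
\end{tabular}
\end{center}
Steps of types $w_1,f_2,w_2,f_1$ give a ring through $p_1,p_2,p_3,p_4$.
\end{example}

The second example separates Theorem \ref{main} from Theorem \ref{strict}.

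\begin{example}
In Example \ref{ex1}, replace $p_2$ by a problem with profile $(f_2,w_1,w_3)$ and payoffs $(1,2,1)$. The steps are unchanged, so every ring is even and every strict economy has a non-empty core. By (S), the four problems would have to share a tier. Problems $p_1$ and $p_2$ put both firm types on the side opposite to $w_1$. If $w_1$ is a receiver, $p_1$ leaves no side for $w_3$. If $w_1$ is a proposer, $p_2$ leaves none. Hence the rule is not stable. Lemma \ref{crowded} builds an economy with ten agents and an empty core.
\end{example}

\section{Applications and related work}

\subsection*{Bargaining problems with permissible coalitions}

Let $\PP=\mathcal T\times\R_+$, where $\mathcal T$ is any set of permissible profiles. Suppose that every type occurs in $\mathcal T$ and that any two types are joined by a chain of profiles in which consecutive profiles share a type. This loses no generality, as disconnected parts do not interact. Following Pycia (2012), call $F$ \emph{regular} if each map $E\mapsto F_j(t,E)$ is an increasing bijection of $\R_+$.

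\begin{corollary}\label{regular}
A regular rule is stable if and only if at least one of the following holds.
\begin{itemize}
\item[(i)] The types split into two sides, and every permissible profile is a pair with one type from each side.
\item[(ii)] There are increasing bijections $g_\theta:\R_+\to\R_+$, $\theta\in\Theta$, such that in every admissible problem
\[
g_{t_1}(F_1(t,E))=\dots=g_{t_k}(F_k(t,E)).
\]
\end{itemize}
\end{corollary}

\begin{proof}
Under (i) there is a single tier. Under (ii), group and order the problems by the common value. In both cases Theorem \ref{main} gives stability. Conversely, let $F$ satisfy tiered solidarity.

Suppose first that some tier $T$ pays a type $\theta$ two amounts $x<x'$. Take any $t\in\mathcal T$ with $t_j=\theta$. The endowments with $x<F_j(t,E)<x'$ form a non-empty open interval, and by (S) the corresponding problems lie in $T$. All their positions are therefore both high and low in $T$. By (P) and (R), $t$ consists of one proposer and one receiver. Both its types are paid several amounts in $T$, so the argument spreads along chains of profiles and gives (i).

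Suppose now that each tier pays each type at most one amount. Then every step leads to a strictly higher tier. Call two positive problems \emph{linked} if they pay some type the same amount, and consider the classes of the transitive closure of this relation.

We claim that a class pays each type at most one amount. Otherwise there is a chain $p_1,\dots,p_n$ of linked problems with a step from $p_n$ to $p_1$. Raise the endowments of $p_n,p_{n-1},\dots,p_2$, in this order, each by a sufficiently small positive amount. Every link becomes a step from $p_k$ to $p_{k+1}$, and the step from $p_n$ to $p_1$ survives. This is impossible, since steps lead to higher tiers.

By connectedness and surjectivity, each class pays every type. Fix a type $\theta_0$. For $x>0$, let $g_\theta(x)$ be the amount paid to $\theta_0$ by the unique class that pays $x$ to $\theta$, and let $g_\theta(0)=0$. The equalities in (ii) hold. They give $g_{t_j}=g_{t_i}\circ F_i(t,\cdot)\circ F_j(t,\cdot)^{-1}$. Since $g_{\theta_0}$ is the identity, every $g_\theta$ is an increasing bijection.
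\end{proof}

Condition (ii) is the first-order condition for maximizing the product of the strictly log-concave functions $U_\theta(x)=\exp\int_1^x dz/g_\theta(z)$. This is Pycia's Nash bargaining form. Thus, when types may repeat, the marriage market is the only exception to his conclusion. In particular, the conclusion holds for roommates and for markets with three or more sides.

\subsection*{Rationing problems}

Let types be positive claims, and let $\PP$ consist of all problems with $E\le\sum_j t_j$. A rationing rule satisfies $F_j(t,E)\le t_j$. It is \emph{anonymous} if permuting the claims permutes the awards. It satisfies \emph{solidarity} if adding claimants, changing the endowment, or doing both never makes one incumbent gain and another lose. Alcalde-Unzu et al.\ (2024) show that solidarity is equivalent to consistency together with endowment monotonicity (their Lemma 1), and that it guarantees a non-empty core (their Corollary 1 and Section 4).

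\begin{corollary}
An anonymous rationing rule whose awards are all positive whenever $E>0$ is stable if and only if it satisfies solidarity.
\end{corollary}

\begin{proof}
Only necessity remains. Let the rule be stable. A violation of solidarity gives two positive problems with steps in both directions. By (S) they lie in one tier $T$, which pays some claim $\theta$ two amounts $x<x'\le\theta$. The problem $((\theta,\theta),x+x')$ pays $(x+x')/2$ to both positions, so it lies in $T$ by (S). These positions are on the same side and are both high and low, contrary to (P) or (R).
\end{proof}

\subsection*{Problems with individual endowments}

Suppose that an agent's own endowment affects her share. Include it in her type and measure payoffs net of it. Net payoffs may be negative, but problems that are not positive play no role in the proofs. Moreover, all our counterexamples have zero stand-alone payoffs. Theorems \ref{main}--\ref{strict} therefore apply unchanged.

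In fact, the proofs use only the list of types and payoffs of each problem. A problem may thus carry further data, such as a hierarchy among its positions, provided that these data can be chosen separately for each coalition.

\section{Concluding Remarks}

We have shown that the stable rules are exactly those built from two-sided markets, ordered by solidarity. Their rings are confined to single tiers, where deferred acceptance resolves them.

Tiered solidarity is sufficient in every fixed population, but it need not be necessary there. In Example 2 of Alcalde-Unzu et al.\ (2024), pairs share equally, while in the coalition $\{1,2,3\}$ agent $1$ takes the first six units and the others split the rest. The core is always non-empty. Now add a second agent $3'$ of the third type, and give $\{1,2,3'\}$, $\{2,3\}$ and $\{1,3\}$ the endowments $15$, $9.5$ and $10$. The core becomes empty. By Theorem \ref{main}, every guarantee of stability that does not come from tiered solidarity is destroyed by replication in this way.

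Two questions remain open here. One is whether Corollary \ref{path} holds with indifferences. The other concerns rules that also depend on the endowments of subcoalitions, where the data of different coalitions cannot be chosen separately.

\section*{Appendix: Proofs}

Call $C\in\K$ \emph{relevant} if $x_i(C)>r_i$ for all $i\in C$. Relevant coalitions face positive problems. A partition into relevant coalitions and singletons can be blocked only by a relevant coalition.

\subsection*{Proof of Theorem \ref{main}}

We begin with sufficiency. The procedure adapts that of Gale and Shapley (1962).

\begin{lemma}\label{suff}
If $F$ satisfies tiered solidarity, then it is stable.
\end{lemma}

\begin{proof}
Fix an economy. We find disjoint relevant coalitions such that every relevant $C$ has a member $i$ who gets at least $x_i(C)$ in one of them. Completed by singletons, they form a stable partition. We use induction on the number of relevant coalitions, the case of none being trivial.

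Let $T$ be the highest tier containing the problem of a relevant coalition, and let $\K_T$ be the set of relevant coalitions with problems in $T$. We maintain a family $M\subseteq\K_T$ of disjoint coalitions, initially empty. Let $u_i$ be the payoff of $i$ in $M$, with $u_i=0$ if $M$ does not cover her. Call $C\in\K_T$ \emph{open} if $x_i(C)>u_i$ for all $i\in C$. We preserve the following property:
\begin{equation}\label{inv}
\text{no covered proposer belongs to an open coalition.}
\end{equation}

While open coalitions exist, choose an open $C$ that, for each of its proposers, is best among her open coalitions. Such a choice is possible. If some proposer has a high position in an open coalition, take her best open coalition. Her position there is high, so she is its only proposer by (P). Otherwise each proposer is paid the same in all her open coalitions, and any open coalition will do. Add $C$ to $M$ and delete the coalitions that meet it.

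No receiver's payoff falls in this round. Indeed, by \eqref{inv}, a deleted coalition $D$ meets $C$ in a receiver. She gets more in $C$, so her position in $D$ is low. By (R), she is the only receiver of $D$.

Property \eqref{inv} is preserved. Suppose that after the round a covered proposer $i$ belongs to an open $D$. Her position in $D$ is high, so by (P) all other members of $D$ are receivers. Neither their payoffs nor hers have fallen, so $D$ was open before the round. By \eqref{inv}, $i$ was then uncovered. Hence $i\in C$ and $x_i(D)>x_i(C)$, contrary to the choice of $C$.

No coalition is added twice. If it has a receiver, it is never open again. If it has none, it is never deleted. So the procedure stops after at most $|\K_T|$ rounds, with $M\neq\emptyset$.

At that point, each coalition in $\K_T$ has a member who gets at least as much in $M$. By (S), so does each relevant coalition of a lower tier that meets a coalition of $M$. Apply the induction hypothesis to the economy of the agents not covered by $M$.
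\end{proof}

For necessity we turn rings into economies. Given a ring of length $m\ge3$, its \emph{ring economy} has coalitions $C_k$, $k\in\mathbb Z_m$, where $C_k$ faces $p_k$. An agent $i_k$ holds position $b_k$ in $C_k$ and position $a_{k+1}$ in $C_{k+1}$. The agents $i_k$ are distinct, every other position is held by a new agent, and all stand-alone payoffs are zero.

For a stable partition, write $f_k=1$ if $C_k$ forms and $f_k=0$ otherwise. Then
\begin{equation}\label{alt}
f_k=1-f_{k+1}.
\end{equation}
Indeed, $C_k$ and $C_{k+1}$ overlap, so they cannot both form. If neither forms, then $C_k$ blocks: $i_{k-1}$ prefers it to her other options, and its remaining members are alone.

\begin{lemma}\label{odd}
If $F$ has an odd ring, then some strict economy has an empty core.
\end{lemma}

\begin{proof}
Traversing the ring three times if necessary, assume $m\ge3$. The ring economy is strict, and \eqref{alt} has no solution for odd $m$.
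\end{proof}

From now on, let $F$ be stable. Draw an arc from a positive problem $p$ to a positive problem $q$ if some step leads from a position of $p$ to a position of $q$. Take as tiers the strongly connected components of this directed graph. Extend reachability to a linear order on them, so that no arc leads to a lower tier. Then (S) holds. It remains to show that each component is two-sided.

Fix a component $T$. All positions and steps below are in $T$, and ``high'' and ``low'' refer to $T$. A type is \emph{active} if $T$ pays it at least two amounts, and \emph{flat} otherwise. A position has an active type exactly when it is high or low. It is \emph{interior} if it is both.

If no type is active, $T$ is two-sided. So assume that some type is active. By strong connectivity, every problem in $T$ then has a high position and a low position, possibly the same one. A \emph{passage} is an ordered pair $(a,b)$ of distinct positions of one problem, with $a$ high and $b$ low. Every pair $(a_k,b_k)$ of a ring in $T$ is a passage.

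\begin{lemma}\label{join}
Take a non-empty finite collection of passages and steps. There is a ring in $T$ that contains each of these passages and has, for each of these steps $(s,s')$, an index $k$ with
\[
\tau(b_k)=\tau(s)\quad\text{and}\quad x(b_k)\le x(s)<x(s')\le x(a_{k+1}).
\]
\end{lemma}

\begin{proof}
Replace each given passage $(a,b)$ by a step ending at $a$ followed by a step starting at $b$. By strong connectivity, these pieces and the given steps can be joined into a cyclic sequence of steps, each starting in the problem where the previous one ends.

Whenever a step $(s,s')$ is followed by a step $(s',s'')$, replace the two by $(s,s'')$. A step cannot follow itself in this way, because its two entries differ. Each replacement shortens the sequence, yields a payoff interval containing the two old ones, and leaves the other junctions unchanged. When no replacement is possible, the junctions form the required ring.
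\end{proof}

\begin{lemma}\label{sides}
The active types can be divided into two sides so that every passage joins opposite sides.
\end{lemma}

\begin{proof}
Form a directed graph on the passages, with an arc from $(a,b)$ to $(a',b')$ if $(b,a')$ is a step. Its closed walks are rings. By Lemma \ref{join}, it is strongly connected and every vertex lies on a closed walk. By Lemma \ref{odd}, no closed walk is odd. Hence the parity of a walk from a fixed vertex gives each passage a sign, and the sign changes along every arc.

Let $(a,b)$ and $(a',b')$ be passages with $\tau(a)=\tau(a')$ and $x(a)\le x(a')$. A predecessor of the first is also a predecessor of the second, so they have the same sign. By Lemma \ref{join}, some passage starts at each active type. Give the type the common sign of these passages. Any passage $(a,b)$ has a successor, which starts at type $\tau(b)$. So $\tau(a)$ and $\tau(b)$ have opposite signs.
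\end{proof}

In particular, the sides of the types $\tau(b_k)=\tau(a_{k+1})$ alternate along every ring in $T$. Call a passage \emph{crowded} if its problem has at least three positions.

\begin{lemma}\label{crowded}
All crowded passages start on the same side.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{join}, some ring of even length $n$ has crowded passages at indices $0$ and $d$, with $d$ odd and $0<d<n$. Traverse it twice and form the ring economy, with $m=2n$. Choose a position of $p_0$ other than $a_0$ and $b_0$, and let a single agent hold it in both $C_0$ and $C_n$. Do the same, with another agent, for $C_d$ and $C_{n+d}$.

Consider a stable partition. Equation \eqref{alt} still holds for $k\notin\{0,d,n,n+d\}$. For these four indices, the same argument shows that $C_k$ forms if and only if neither $C_{k+1}$ nor $C_{k+n}$ does.

Write $(D_0,D_1,D_2,D_3)=(C_0,C_d,C_n,C_{n+d})$, with indices modulo $4$. The distance along the ring from $D_j$ to $D_{j+1}$ is odd. By \eqref{alt}, the coalition right after $D_j$ therefore forms exactly when $D_{j+1}$ does. Thus
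\[
D_j\text{ forms}\iff\text{neither }D_{j+1}\text{ nor }D_{j+2}\text{ forms}.
\]
Some $D_j$ must form, say $D_0$. Then none of $D_1,D_2,D_3$ forms. This contradicts the equivalence for $j=1$.
\end{proof}

\begin{lemma}\label{interior}
Let $s$ and $v$ be interior positions on opposite sides. Let $s'\neq s$ be a position of the problem of $s$, and $v'\neq v$ a position of the problem of $v$. Then $\tau(s')\neq\tau(v')$.
\end{lemma}

\begin{proof}
Suppose that $\tau(s')=\tau(v')$. As $s$ is interior, some step of type $\tau(s)$ goes from below $x(s)$ to above it, and likewise for $v$. By Lemma \ref{join}, there is a ring and an index $d$ with $\tau(b_0)=\tau(s)$, $\tau(b_d)=\tau(v)$, and
\[
x(b_0)<x(s)<x(a_1),\qquad x(b_d)<x(v)<x(a_{d+1}).
\]
Its length $m$ is even and $d$ is odd. Traversing it twice if necessary, assume $m\ge4$.

Add two coalitions to the ring economy. Coalition $S$ faces the problem of $s$, with $i_0$ in position $s$. Coalition $V$ faces the problem of $v$, with $i_d$ in position $v$. One new agent holds both $s'$ in $S$ and $v'$ in $V$, and further new agents hold the remaining positions.

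Consider a stable partition. Agents $i_0$ and $i_d$ still rank $C_1$ and $C_{d+1}$ strictly first, so \eqref{alt} holds for $k\notin\{0,d\}$. Hence $f_1=f_d$ and $f_{d+1}=f_0$.

If $S$ forms, then $f_0=f_1=0$, so $f_d=f_{d+1}=0$. Coalition $V$ meets $S$ and does not form. Thus $i_d$ is alone and $C_d$ blocks. So $S$ does not form, and by symmetry neither does $V$.

All members of $S$ other than $i_0$ are then alone. Since $S$ does not block, $f_1=1$. Likewise $f_{d+1}=1$. But then $f_d=f_1=1$, and both $C_d$ and $C_{d+1}$ form, which is impossible.
\end{proof}

\begin{lemma}\label{assemble}
The component $T$ is two-sided.
\end{lemma}

\begin{proof}
Using Lemma \ref{crowded}, name the sides of Lemma \ref{sides} so that every crowded passage goes from a receiver to a proposer. Declare a flat type a proposer if it occurs in a problem of $T$ that has a low receiver position. Declare the other flat types receivers.

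Suppose that (R) fails, so a problem has a low receiver position $s$ and another receiver position $s'$. By the assignment of flat types, $\tau(s')$ is active. By Lemma \ref{sides}, $(s',s)$ is not a passage, so $s'$ is not high and must be low. In the same way, $s$ is not high. The problem therefore has a third position $s''$ that is high. Then $(s'',s)$ is a crowded passage ending at a receiver, a contradiction.

Suppose that (P) fails, so a problem has a high proposer position $s$ and another proposer position $s'$. No third position $s''$ is low, since $(s,s'')$ would be a crowded passage starting at a proposer. Nor is $s'$ low, by Lemma \ref{sides}. So $s$ itself is low, and hence interior. By Lemma \ref{sides} again, $s'$ is not high. Thus $\tau(s')$ is a flat proposer.

By the assignment of flat types, some problem has a low receiver position $v$ and a position $v'\neq v$ of type $\tau(s')$. Position $v'$ is not high. No third position $v''$ is high, since $(v'',v)$ would be a crowded passage ending at a receiver. So $v$ is interior. This contradicts Lemma \ref{interior}.
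\end{proof}

Lemmas \ref{suff} and \ref{assemble} prove Theorem \ref{main}. \qed

\subsection*{Proof of Corollary \ref{path}}

We use two phases, as Ackermann et al.\ (2011) do for marriage markets. By strictness, a coalition that is not relevant has a member who prefers to be alone. So we may start from a partition into relevant coalitions and singletons. With the notation of Lemma \ref{suff}, let $M$ consist of its coalitions in $\K_T$. By (S) and strictness, every open coalition blocks the current partition.

In the first phase, form open coalitions that contain a covered proposer for as long as possible. By (P), she is the only proposer in such a coalition. So no uncovered proposer becomes covered, those who stay covered do not lose, and one of them gains. The phase therefore ends, and then \eqref{inv} holds.

In the second phase, run the procedure of Lemma \ref{suff}. Then repeat both phases among the agents not covered by $M$, which leaves $M$ intact. As in that lemma, the final partition is stable. \qed

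\subsection*{Proof of Theorem \ref{dich}}

For a finite table, the construction above takes polynomial time: compute the components, sign the passages, and assign the flat types. It succeeds whenever the rule is stable, and (P) and (R) can be checked directly. This proves the last claim.

Given an economy for a stable rule $F$, form the table in which each agent is her own type and each relevant coalition is one problem. Every economy for this table is an economy for $F$ once the original types are restored, so the table is stable. Compute its tiers and sides, which requires only the rankings. The procedure of Lemma \ref{suff} then takes at most $|\K|$ rounds in total.

Now let $F$ be unstable. Membership in NP is clear. Let $G$ be an economy with an empty core and as few agents as possible. Deleting the coalitions that are not relevant and then setting the stand-alone payoffs to zero keeps the core empty, so assume this has been done.

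Take an agent $u$ who belongs to some member of $\K$, and let $A$ be a best coalition for her. Some $y\in A$ strictly prefers another coalition $B$. Otherwise $A$ and a stable partition of the remaining agents would form a stable partition of $G$. Note that $y\neq u$, and choose $z\in B\setminus\{y\}$.

We reduce from satisfiability. A \emph{copy} of $A$ or $B$ faces the same problem as the original, and positions that we do not mention are held by new agents. All stand-alone payoffs are zero. Given a formula in conjunctive normal form, create:
\begin{itemize}
\item for each clause $c$, a separate copy $G_c$ of $G$, in which $u_c$ corresponds to $u$;
\item for each occurrence $\ell$ of a literal in $c$, a copy $A_\ell$ of $A$, with $u_c$ in the position of $u$ and a new agent $y_\ell$ in that of $y$;
\item for each unordered pair $\{\ell,h\}$ of occurrences of opposite literals, a new agent $w_{\{\ell,h\}}$ of the type of $y$;
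\item for each such ordered pair $(\ell,h)$, two copies $B_{\ell h}$ and $B'_{\ell h}$ of $B$. A new agent $z_{\ell h}$ holds the position of $z$ in both. The position of $y$ is held by $y_\ell$ in $B_{\ell h}$ and by $w_{\{\ell,h\}}$ in $B'_{\ell h}$.
\end{itemize}
Since $G$ is fixed, this economy has polynomial size.

Suppose that it has a stable partition. As $G_c$ has an empty core, $u_c$ must join some $A_\ell$. Call these occurrences \emph{selected}. If $\ell$ is selected and $h$ is opposite to it, then $B_{\ell h}$ blocks unless $B'_{\ell h}$ forms. As $B'_{\ell h}$ and $B'_{h\ell}$ overlap, no two opposite occurrences are selected. So the formula is satisfiable.

Conversely, given a satisfying assignment, select one true occurrence in each clause. For each selected $\ell$, form $A_\ell$ and all the $B'_{\ell h}$. These coalitions are disjoint. In each $G_c$, form a stable partition of the agents other than $u_c$, which exists by minimality. Then add copies of $B$ disjoint from all formed coalitions for as long as possible.

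No coalition containing some $u_c$ blocks, because she has her best payoff. No other coalition of $G_c$ blocks. Finally, every copy of $B$ meets a formed copy of $B$: if it meets a formed $A_\ell$, it is some $B_{\ell h}$ and meets $B'_{\ell h}$, and otherwise this follows from maximality. An agent common to two copies of $B$ holds the same position in both, so no copy of $B$ blocks. The partition is stable. \qed

\subsection*{Proof of Theorem \ref{strict}}

Necessity is Lemma \ref{odd}. For sufficiency we use the theorem of Richardson (1953): a finite directed graph with no odd directed cycle has a set $Z$ of vertices such that a vertex lies in $Z$ if and only if it has no arc into $Z$. Our encoding resembles the fixed-point formulation of stable matching by Subramanian (1994).

Given a strict economy, take as vertices the pairs $(C,i)$ with $C$ relevant and $i\in C$. Draw an arc from $(C,i)$ to $(D,j)$ if $j\in C\setminus\{i\}$ and $x_j(D)>x_j(C)$. A directed cycle gives a ring of the same length, so $Z$ exists.

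Say that $j\in C$ \emph{accepts} $C$ if there is no $(D,j)\in Z$ with $x_j(D)>x_j(C)$. Then $(C,i)\in Z$ if and only if all members of $C\setminus\{i\}$ accept $C$. Let $M$ be the set of relevant coalitions accepted by all their members.

If distinct $C,D\in M$ shared an agent $j$, say with $x_j(D)>x_j(C)$, then $(D,j)\in Z$ and $j$ would not accept $C$. So the coalitions of $M$ are disjoint. If a relevant $C$ is not in $M$, some $j\in C$ does not accept it. Let $D$ be her best coalition with $(D,j)\in Z$. She accepts $D$, and so do its other members. Hence $D\in M$ and $C$ does not block. Completed by singletons, $M$ is stable. \qed

\section*{References}
\begingroup
\small
\setlength{\parskip}{3pt}

Abeledo, H. and G. Isaak (1991): ``A characterization of graphs that ensure the existence of stable matchings,'' \emph{Mathematical Social Sciences}, 22.

Ackermann, H., P. Goldberg, V. Mirrokni, H. R\"oglin and B. V\"ocking (2011): ``Uncoordinated two-sided matching markets,'' \emph{SIAM Journal on Computing}, 40.

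Alcalde-Unzu, J., O. Gallo, E. Inarra and J. D. Moreno-Ternero (2024): ``Solidarity to achieve stability,'' \emph{European Journal of Operational Research}; arXiv:2302.07618.

Alkan, A. (1988): ``Nonexistence of stable threesome matchings,'' \emph{Mathematical Social Sciences}, 16.

Ballester, C. (2004): ``NP-completeness in hedonic games,'' \emph{Games and Economic Behavior}, 49.

Banerjee, S., H. Konishi and T. S\"onmez (2001): ``Core in a simple coalition formation game,'' \emph{Social Choice and Welfare}, 18.

Bonifacio, A. G., E. Inarra and P. Neme (2020): ``A characterization of absorbing sets in coalition formation games,'' arXiv:2009.11689.

Boros, E., V. Gurvich and A. Vasin (1997): ``Stable families of coalitions and normal hypergraphs,'' \emph{Mathematical Social Sciences}, 34.

Chung, K.-S. (2000): ``On the existence of stable roommate matchings,'' \emph{Games and Economic Behavior}, 33.

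Demange, G. (2004): ``On group stability in hierarchies and networks,'' \emph{Journal of Political Economy}, 112.

Farrell, J. and S. Scotchmer (1988): ``Partnerships,'' \emph{Quarterly Journal of Economics}, 103.

Gale, D. and L. S. Shapley (1962): ``College admissions and the stability of marriage,'' \emph{American Mathematical Monthly}, 69.

Gallo, O. and E. Inarra (2018): ``Rationing rules and stable coalition structures,'' \emph{Theoretical Economics}, 13, 933--950. Corrigendum, November 2024.

Huang, C. (2022): ``Firm-worker hypergraphs,'' arXiv:2211.06887.

Irving, R. W. (1985): ``An efficient algorithm for the `stable roommates' problem,'' \emph{Journal of Algorithms}, 6.

Kaneko, M. and M. H. Wooders (1982): ``Cores of partitioning games,'' \emph{Mathematical Social Sciences}, 3.

Peters, D. and E. Elkind (2015): ``Simple causes of complexity in hedonic games,'' \emph{Proceedings of IJCAI}.

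Pycia, M. (2012): ``Stability and preference alignment in matching and coalition formation,'' \emph{Econometrica}, 80, 323--362.

Richardson, M. (1953): ``Solutions of irreflexive relations,'' \emph{Annals of Mathematics}, 58.

Ronn, E. (1990): ``NP-complete stable matching problems,'' \emph{Journal of Algorithms}, 11.

Roth, A. E. and J. H. Vande Vate (1990): ``Random paths to stability in two-sided matching,'' \emph{Econometrica}, 58.

Schaefer, T. J. (1978): ``The complexity of satisfiability problems,'' \emph{Proceedings of STOC}.

Subramanian, A. (1994): ``A new approach to stable matching problems,'' \emph{SIAM Journal on Computing}, 23.

Tan, J. J. M. (1991): ``A necessary and sufficient condition for the existence of a complete stable matching,'' \emph{Journal of Algorithms}, 12.

\endgroup
\end{document}
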